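\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The Bishop-Phelps-Bollob\'as property on $C(K)$: an elementary proof]
{An elementary proof of the Bishop-Phelps-Bollob\'as property for operators from $C(K)$ to uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kim and Lee that $(C(K),X)$ has the Bishop-Phelps-Bollob\'as property for every compact Hausdorff space $K$ and every uniformly convex space $X$. It uses no measures, no duality and no density theorem for norm attaining operators.
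\end{abstract}


\maketitle

\section{Introduction}

This paper concerns a quantitative form of the Bishop-Phelps theorem for operators. Bishop and Phelps \cite{BP} proved that every functional on a Banach space is a norm limit of norm attaining functionals. Lindenstrauss \cite{L} showed that the corresponding statement for the space $\mathcal{L}(X,Y)$ of bounded linear operators is false in general, but true when $X$ is reflexive. Schachermayer \cite{S} proved it for weakly compact operators defined on $C(K)$.

Bollob\'as observed that, for functionals, one can also control the point where the norm is attained. We write $B_X$ for the closed unit ball of $X$ and $S_X$ for its unit sphere. All spaces are real unless stated otherwise.

\begin{theorem}[\cite{Bol}]
Let $X$ be a Banach space, $0<\eps<1$, $x\in B_X$ and $x^*\in S_{X^*}$. If $x^*(x)>1-\eps^2/4$, then some $y^*\in S_{X^*}$ with $\|y^*-x^*\|<\eps$ takes the value $1$ at some $y\in S_X$ with $\|y-x\|<\eps$.
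\end{theorem}

The version for operators was formulated by Acosta, Aron, Garc\'ia and Maestre.

\begin{definition}[{\cite[Definition 1.1]{AAGM}}]\label{def}
A pair $(X,Y)$ of Banach spaces has the \emph{Bishop-Phelps-Bollob\'as property} for operators (BPBp) if for each $\eps>0$ there is $\eta(\eps)>0$ with the following property. Whenever $T\in S_{\mathcal{L}(X,Y)}$ and $x\in S_X$ satisfy $\|Tx\|>1-\eta(\eps)$, one can find $S\in S_{\mathcal{L}(X,Y)}$ and $u\in S_X$ with
\[
\|Su\|=1,\qquad \|u-x\|<\eps,\qquad \|S-T\|<\eps.
\]
\end{definition}

For a uniformly convex range, the BPBp was obtained for the domain $\ell_\infty^n$ in \cite{AAGM}, for $c_0$ by Kim \cite{Kim}, and for $L_\infty(\mu)$ by Kim, Lee and Lin \cite{KLL}. Compact operators on $C_0(L)$ were treated in \cite[Theorem 3.3]{ABC}. Kim and Lee \cite[Theorem 2.2]{KL} then proved the BPBp for every domain $C(K)$. Their proof takes its norm attaining operator from Schachermayer's theorem. To control the norming point, it represents operators by regular vector measures and uses the Hahn decomposition twice to cut the measures down to suitable compact sets. Acosta \cite{A} proved the analogous theorem for complex $C_0(L)$ and complex uniformly convex ranges. That proof uses the complex form of Schachermayer's theorem and the theorems of Radon-Nikod\'ym and Lusin.

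A different method has been used when the range is also a space of continuous functions. In \cite[Theorem 2.5]{ABC} the given function is first modified so that it has modulus one where its modulus was close to one. It is then kept fixed, while the measures representing the operator are improved by an iteration due to Johnson and Wolfe \cite{JW}. Dantas and del R\'io \cite{DR}, building on \cite{GMR}, have recently done this for complex scalars. Each step of their iteration either adds a point mass to the measures or multiplies them by a continuous function.

Our purpose is to give a simpler proof of the theorem of Kim and Lee. We borrow the plan of iterating at a fixed function, but work with the operator directly. At the constant function $\one$, the iteration step is the single formula
\[
T'k=T\bigl((1-\eps)hk+\eps k(t_0)\one\bigr),
\]
where $t_0\in K$ and $h\in B_{C(K)}$ is chosen to make $\|T'\one\|$ nearly maximal. This choice makes $\one$ almost norming for $T'$, and uniform convexity keeps $T'$ close to $T$. A second formula reduces the general case to that of $\one$. The proof needs only the definition of uniform convexity and the completeness of $\mathcal{L}(C(K),X)$. None of the results quoted above is used.

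Three other ingredients have earlier sources. Lemma~\ref{small} is a version for continuous functions of an estimate for Borel sets found in \cite[Lemma 2.4]{KL} and \cite[Lemma 2.3]{A}. Biasing a maximization towards a given almost maximizer is an idea of Lindenstrauss \cite{L}, also used in Edelstein's work on farthest points \cite{E} and in \cite[Proposition 2.1]{KL}. Replacing a small part of an operator by a point evaluation, as the map $U$ below does, is also the last step of the proof in \cite{A}.

\section{Main Result}

Let $K$ be a nonempty compact Hausdorff space and $X$ a nonzero Banach space. Recall that $X$ is \emph{uniformly convex} when its modulus of convexity
\[
\delta(\eps)=\inf\Bigl\{1-\Bigl\|\frac{x+y}{2}\Bigr\| : x,y\in B_X,\ \|x-y\|\geq\eps\Bigr\}\in[0,1]
\]
is positive for every $0<\eps<1$. We abbreviate $B_{C(K)}$ to $B$.

We prove the theorem of Kim and Lee in the following explicit form.

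\begin{theorem}\label{main}
Let $X$ be uniformly convex and $0<\eps<1/7$. If $T\in S_{\mathcal{L}(C(K),X)}$ and $f\in S_{C(K)}$ satisfy $\|Tf\|>1-\eps\delta(\eps)$, then there are $S\in S_{\mathcal{L}(C(K),X)}$ and $g\in S_{C(K)}$ with
\[
\|Sg\|=1,\qquad \|g-f\|\leq\eps,\qquad \|S-T\|\leq14\eps.
\]
Hence $(C(K),X)$ has the BPBp, with $\eta(s)=\frac{s}{15}\,\delta\bigl(\frac{s}{15}\bigr)$ for $0<s<1$.
\end{theorem}

The proof rests on two lemmas. In both, $X$ is uniformly convex, $0<\eps\leq1/2$, and $T\in\mathcal{L}(C(K),X)$ satisfies $\|T\|\leq1$. The first says that $T$ is small where an almost norming function stays away from $\pm1$.

\begin{lemma}\label{small}
If $v\in B$ and $\|Tv\|>(1-\delta(\eps))\|T\|$, then
\[
\bigl\|T\bigl((1-|v|)k\bigr)\bigr\|\leq\frac{\eps}{2}\,\|k\|\qquad\text{for all }k\in C(K).
\]
\end{lemma}

\begin{proof}
The hypothesis implies $T\neq0$. Assume $\|k\|=1$ and put $w=(1-|v|)k$. Then $v\pm w\in B$, so the two vectors $T(v\pm w)/\|T\|$ lie in $B_X$. Their midpoint has norm greater than $1-\delta(\eps)$. Hence their distance $2\|Tw\|/\|T\|$ is less than $\eps$.
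\end{proof}

The second lemma settles the case of the constant function.

\begin{lemma}\label{constant}
If $\|T\one\|>(1-2\eps\delta(\eps))\|T\|$, then there is $\widetilde T\in\mathcal{L}(C(K),X)$ with $\|\widetilde T\one\|=\|\widetilde T\|$ and $\|\widetilde T-T\|\leq6\eps$.
\end{lemma}

\begin{proof}
We first show that for every $0<\theta<1$ there is an operator $T'$ with
\begin{equation}\label{step}
\|T'\|\leq1,\qquad \|T'\one\|>(1-\theta)\|T'\|,\qquad \|T'-T\|\leq3\eps.
\end{equation}
For $h\in B$ put $u_h=(1-\eps)h+\eps\one\in B$, and let $r=\sup_{h\in B}\|Tu_h\|$. Since $u_{\one}=\one$, we have $0<\|T\one\|\leq r\leq1$. Choose $h\in B$ with $\|Tu_h\|>(1-\theta)r$. Replacing $h$ by $\one$ if necessary, we may also assume $\|Tu_h\|\geq\|T\one\|$. Fix any $t_0\in K$ and define
\[
T'k=T\bigl((1-\eps)hk+\eps k(t_0)\one\bigr)\qquad(k\in C(K)).
\]
For $k\in B$, the function in parentheses lies on the segment with endpoints $(1-\eps)hk\pm\eps\one$. These endpoints are $u_{hk}$ and $-u_{-hk}$, so $\|T'\|\leq r$. As $T'\one=Tu_h$, the first two conditions in \eqref{step} hold.

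For the third, put $v=(\one+h)/2\in B$. Then $u_h=(1-2\eps)h+2\eps v$, so
\[
2\eps\|Tv\|\geq\|Tu_h\|-(1-2\eps)\|T\|>2\eps(1-\delta(\eps))\|T\|.
\]
Since $1-h=2(1-|v|)$, Lemma~\ref{small} gives, for $k\in B$,
\[
\|Tk-T'k\|\leq\bigl\|T\bigl((1-h)k\bigr)\bigr\|+\eps\bigl\|T\bigl(hk-k(t_0)\one\bigr)\bigr\|\leq\eps+2\eps.
\]
This proves \eqref{step}.

Now let $\eps_n=2^{-n}\eps$ and $T_0=T$. Applying \eqref{step} successively to $T_n$ and $\eps_n$, with $\theta=2\eps_{n+1}\delta(\eps_{n+1})$, we obtain operators such that, for all $n\geq0$,
\[
\|T_n\|\leq1,\qquad \|T_n\one\|>(1-2\eps_n\delta(\eps_n))\|T_n\|,\qquad \|T_{n+1}-T_n\|\leq3\eps_n.
\]
They converge in norm to an operator $\widetilde T$ with $\|\widetilde T\one\|=\|\widetilde T\|$ and $\|\widetilde T-T\|\leq6\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Define continuous functions
\[
m=\max\{|f|,1-\eps\},\qquad g=\frac{f}{m},\qquad \varphi=\frac{m-(1-\eps)}{\eps}.
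\]
Then $\|g\|=1$, $|g-f|=(1-m)|g|\leq\eps$ and $0\leq\varphi\leq1$. Wherever $\varphi>0$ we have $|g|=1$, so $\varphi g^2=|\varphi g|=\varphi$. Moreover $f=mg=(1-\eps)g+\eps\varphi g$, and therefore
\[
(1-\eps)\bigl(1-\|Tg\|\bigr)+\eps\bigl(1-\|T(\varphi g)\|\bigr)\leq1-\|Tf\|<\eps\delta(\eps).
\]
Both terms on the left are nonnegative, so
\begin{equation}\label{two}
\|Tg\|>1-2\eps\delta(\eps)\qquad\text{and}\qquad\|T(\varphi g)\|>1-\delta(\eps).
\end{equation}

The operator $Rk=T(gk)$ satisfies $\|R\|\leq1$ and $R\one=Tg$. By the first inequality in \eqref{two} and Lemma~\ref{constant}, there is an operator $\widetilde R$ with $\|\widetilde R\one\|=\|\widetilde R\|$ and $\|\widetilde R-R\|\leq6\eps$. Choose $t_0\in K$ with $|g(t_0)|=1$ and define $U\colon C(K)\to C(K)$ by
\[
Uk=\varphi gk+(1-\varphi)\,g(t_0)k(t_0).
\]
Then $\|U\|\leq1$ and $Ug=\one$. Hence $S_0=\widetilde RU$ attains its norm at $g$, because
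\[
\|S_0\|\leq\|\widetilde R\|=\|\widetilde R\one\|=\|S_0g\|.
\]

It remains to compare $S_0$ with $T$. Since $\varphi g^2=\varphi$, we have
\[
Tk-RUk=T(k-g\,Uk)=T\bigl((1-\varphi)(k-g(t_0)k(t_0)g)\bigr).
\]
By the second inequality in \eqref{two}, Lemma~\ref{small} applies with $v=\varphi g$. As $|v|=\varphi$ and $\|k-g(t_0)k(t_0)g\|\leq2\|k\|$, it gives $\|T-RU\|\leq\eps$. Consequently
\[
\|S_0-T\|\leq\|(\widetilde R-R)U\|+\|RU-T\|\leq7\eps<1.
\]
In particular $S_0\neq0$. The operator $S=S_0/\|S_0\|$ satisfies $\|S\|=\|Sg\|=1$ and
\[
\|S-T\|\leq\bigl|1-\|S_0\|\bigr|+\|S_0-T\|\leq14\eps.\qedhere
\]
\end{proof}

\end{document}
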